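\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Weak expanders and local reflexivity]
{A short proof that uniform Roe algebras of weak expanders are not locally reflexive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sako proved that local reflexivity fails for the uniform Roe algebra of every weak expander sequence.
We derive this theorem directly from the definition of local reflexivity and one inequality of Cheeger type.
The same inequality shows that the algebra is not exact, without appeal to Kirchberg's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Expanders are finite graphs of bounded degree in which every set of at most half of the vertices has a proportionally large boundary.
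In coarse geometry they are the standard examples of spaces without Yu's property A.
For metric spaces with bounded geometry, this property amounts to nuclearity of the uniform Roe algebra $C^*_\mathrm{u}(X)$
(Skandalis, Tu, and Yu \cite[Theorem 5.3]{STY}).

Sako \cite{SakoExpander} found that much less expansion already destroys a much weaker approximation property.
His weak expander spaces are required to expand only sets of bounded diameter, where the bound grows along the sequence.
The purpose of this paper is to give a short proof of his theorem and of its corollary.

\begin{theorem}[Theorem 1.1 of \cite{SakoExpander}]\label{TheoremMain}
For every sequence of weak expander spaces $X = \bigsqcup_{m = 1}^\infty X_m$,
the algebra $C^*_\mathrm{u}(X)$ fails to be locally reflexive.
\end{theorem}

\begin{corollary}\label{CorollaryExact}
For such $X$, and in particular for an expander sequence, $C^*_\mathrm{u}(X)$ is not exact.
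\end{corollary}

We know of three earlier proofs.
The original one constructs a measured \'etale groupoid and extracts F{\o}lner sets from an amenable trace.
Sako \cite{SakoApproximation} later showed, with the help of modular theory, that local reflexivity implies property A for all metric spaces with bounded geometry.
Nishikawa \cite{Nishikawa} gave a much shorter proof of that more general result, and his argument is the closest to ours.
It starts from a non-compact ghost operator of Roe and Willett \cite{RoeWillett}, and builds a representation inside an ultrapower of the Hilbert--Schmidt class.
It then applies the Effros--Haagerup theorem on exact sequences of minimal tensor products \cite{EffrosHaagerup}, and approximates the resulting state by vector states through the Hahn--Banach theorem.

The proof below needs none of these tools.
From operator algebra theory it takes only the GNS representation $\pi$ of a state and the central cover of $\pi$.
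We choose permutation matrices $u_1, \cdots, u_k \in C^*_\mathrm{u}(X)$ and show that
\[
\sum_{i = 1}^k \pi(u_i) \otimes w_i \le k - \epsilon
\]
for all self-adjoint unitary matrices $w_1, \cdots, w_k$, with $\epsilon > 0$ independent of their size.
Local reflexivity would carry this inequality back to $C^*_\mathrm{u}(X)$.
There it is refuted by taking $w_i = u_i|_{\ell_2 X_m}$ and testing on $\sum_{x \in X_m} \delta_x \otimes \delta_x$.

The individual ingredients have precedents, and our contribution is the short route through them.
Testing on a diagonal vector goes back to Wassermann \cite{Wassermann}.
For spaces made of finite quotients of groups, non-exactness was observed by Higson (see \cite{Spakula}) and by Willett (see the end of \cite{AGS}).
The diagonal vector, and the decomposition of a finite propagation operator into its columns, are used in \cite{SakoApproximation} and \cite{Nishikawa}.
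Nishikawa also uses involutions given by an edge coloring, and the passage from a vector-valued function to its pointwise norm.
The scalar Cheeger inequality for weak expanders is in \cite[Section 3]{RoeWillett}.
Our vector-valued version follows the level set argument for vertex boundaries of Bobkov, Houdr\'e, and Tetali \cite{BHT}.

Sections \ref{SectionWeak} and \ref{SectionPreliminary} fix the definitions and notation.
Theorem \ref{TheoremMain} is proved in Section \ref{SectionProof}.
The last section contains a direct proof of Corollary \ref{CorollaryExact} and a comment on property A.

\section{Weak expander sequence and involutions}\label{SectionWeak}

\subsection{Generalized box space}
A coarse space is a set $X$ with a family of subsets of $X^2$, called controlled sets.
The family contains the diagonal and is closed under subsets, finite unions, inverses, and compositions.
For $T \subseteq X^2$, $Y \subseteq X$, and $y \in X$, put
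\[
T[Y] = \{ x \in X \mid (x, y') \in T \textrm{ for some } y' \in Y \}, \qquad T[y] = T[\{y\}].
\]
A subset of some $T[y]$ is said to be $T$-bounded.
The space is uniformly locally finite if $\sup_y \sharp(T[y]) < \infty$ for every controlled set $T$.
A generalized box space is a uniformly locally finite coarse space $X = \bigsqcup_{m = 1}^\infty X_m$ in which the $X_m$ are finite and non-empty, and all controlled sets lie in $\bigsqcup_m X_m \times X_m$.

\subsection{Weak expander spaces}

\begin{definition}[Definition 2.4 of \cite{SakoExpander}]
A sequence of weak expander spaces is a generalized box space $X$ which admits a controlled set $T$ and a constant $c > 0$ such that, for all controlled sets $F$,
\[
\liminf_{m \rightarrow \infty} \
\inf \left\{ \left. \frac{\sharp(T[Y])}{\sharp(Y)} \ \right|\
\emptyset \neq Y \subseteq X_m,\ Y \textrm{ is } F \textrm{-bounded} \right\} > 1 + c.
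\]
\end{definition}

We fix such $X$, $T$, and $c$, and put $\epsilon = (\sqrt{1 + c} - 1)^2 / 2 > 0$.
Call a finite set $Z \subseteq X$ \emph{expanding} if $\sharp(T[Y]) \ge (1 + c) \sharp(Y)$ for all $Y \subseteq Z$.
By the definition, every controlled set $F$ satisfies the following:
\begin{equation}\label{EquationExpanding}
\textrm{if } m \textrm{ is large enough, then } F[y] \textrm{ is expanding for all } y \in X_m.
\end{equation}

\subsection{Involutions}
The next lemma is the usual greedy edge coloring.

\begin{lemma}\label{LemmaColoring}
There exist maps $s_1, \cdots, s_k \colon X \rightarrow X$ with controlled graphs such that $s_i^2 = \mathrm{id}_X$ and
$T[Y] \subseteq \bigcup_i s_i(Y)$ for all $Y \subseteq X$.
\end{lemma}

\begin{proof}
Join distinct points $x, y$ by an edge if $(x, y) \in T \cup T^{-1}$.
This graph is countable, and its degrees are bounded by some natural number $D$.
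Each edge meets fewer than $2D$ others.
Hence we can color the edges one at a time with $2D$ colors so that edges of the same color are disjoint.
Let $s_i$ exchange the endpoints of each edge of color $i$ and fix all the other points.
Finally put $k = 2D + 1$ and $s_k = \mathrm{id}_X$.
\end{proof}

\section{Preliminary on operator algebra}\label{SectionPreliminary}

\subsection{Uniform Roe algebra}
An operator $b \in \mathbb{B}(\ell_2 X)$ has finite propagation if there is a controlled set $F$ such that $b \delta_y$ is supported in $F[y]$ for all $y \in X$.
These operators form a $*$-algebra, whose norm closure is the uniform Roe algebra $B = C^*_\mathrm{u}(X)$.
Define $u_i \in B$ by $u_i \delta_x = \delta_{s_i(x)}$.
Each $u_i$ is a self-adjoint unitary which leaves every $\ell_2 X_m$ invariant.

\subsection{Local reflexivity}

\begin{definition}[Section 5 of \cite{EffrosHaagerup}]\label{DefinitionLR}
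A C$^*$-algebra $A$ is locally reflexive if, for each finite dimensional operator system $V \subseteq A^{**}$,
the inclusion of $V$ is the point-ultraweak limit of a net of contractive completely positive maps $\Phi_j \colon V \rightarrow A$.
\end{definition}

\subsection{Limit state}
Fix a free ultrafilter $\omega$ on $\mathbb{N}$ and define states on $B$ by
\[
\theta_m(a) = \frac{1}{\sharp(X_m)} \sum_{y \in X_m} \langle a \delta_y, \delta_y \rangle,
\qquad
\theta(a) = \lim_{m \rightarrow \omega} \theta_m(a).
\]
Let $(\pi, \mathcal{H}, \Omega)$ be the GNS triple of $\theta$.
Like any unital representation, $\pi$ extends to a normal representation of $B^{**}$, which we also denote by $\pi$.
The kernel of the extension is $(1 - z) B^{**}$ for a central projection $z \in B^{**}$, the central cover of $\pi$ (see \cite[Section 1.4]{BrownOzawa}).
Thus $\pi(z) = 1$, and $\pi(a) \mapsto z a$ is a well-defined $*$-homomorphism from $\pi(B)$ to $B^{**}$.

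\section{Proof of the main theorem}\label{SectionProof}

\subsection{Spectral gap with matrix coefficients}
In this subsection, $w_1, \cdots, w_k$ are arbitrary self-adjoint unitaries on a finite dimensional Hilbert space $\mathcal{K}$, and
$h = \sum_{i = 1}^k u_i \otimes w_i$.
We view vectors in $\ell_2 X \otimes \mathcal{K}$ as $\mathcal{K}$-valued functions on $X$.

\begin{lemma}\label{LemmaCheeger}
If $\xi \in \ell_2 X \otimes \mathcal{K}$ is supported in an expanding set, then
$\langle h \xi, \xi \rangle \le (k - \epsilon) \| \xi \|^2$.
\end{lemma}

\begin{proof}
Define finitely supported functions on $X$ by
\begin{gather*}
f(x) = \| \xi(x) \|, \qquad g(x) = \max_i f(s_i(x)), \\
r(x) = \Big( \sum_i \| w_i \xi(s_i(x)) - \xi(x) \|^2 \Big)^{1/2}.
\end{gather*}
Since the $w_i$ are isometric, the triangle inequality gives $g \le f + r$.
For $t > 0$, the set $Y_t = \{ f^2 > t \}$ lies in the expanding set, and
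$\{ g^2 > t \} = \bigcup_i s_i(Y_t) \supseteq T[Y_t]$.
Therefore
\[
\| g \|_2^2 = \int_0^\infty \sharp \{ g^2 > t \} \, dt
\ge (1 + c) \int_0^\infty \sharp(Y_t) \, dt = (1 + c) \| f \|_2^2.
\]
It follows that $\| r \|_2 \ge \| g \|_2 - \| f \|_2 \ge (\sqrt{1 + c} - 1) \| \xi \|$.
Squaring, we obtain
\[
2 \epsilon \| \xi \|^2 \le \| r \|_2^2
= \sum_i \| (u_i \otimes w_i) \xi - \xi \|^2
= 2 k \| \xi \|^2 - 2 \langle h \xi, \xi \rangle. \qedhere
\]
\end{proof}

In the representation $\pi$, the condition on the support disappears.

\begin{proposition}\label{PropositionGap}
On $\mathcal{H} \otimes \mathcal{K}$, we have $\sum_i \pi(u_i) \otimes w_i \le k - \epsilon$.
\end{proposition}

\begin{proof}
By density, it suffices to test the inequality on a finite sum $\eta = \sum_l \pi(b_l) \Omega \otimes e_l$,
where the $b_l$ have finite propagation and $e_l \in \mathcal{K}$.
For $y \in X$, put $\xi_y = \sum_l b_l \delta_y \otimes e_l$.
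Every $a \in B \otimes \mathbb{B}(\mathcal{K})$ satisfies
\[
\langle (\pi \otimes \mathrm{id})(a) \eta, \eta \rangle
= \lim_{m \rightarrow \omega} \frac{1}{\sharp(X_m)} \sum_{y \in X_m} \langle a \xi_y, \xi_y \rangle,
\]
because for $a = b \otimes w$ both sides equal
$\sum_{l, n} \theta(b_n^* b b_l) \langle w e_l, e_n \rangle$.
Take $a = k - \epsilon - h$.
There is a controlled set $F$ such that each $\xi_y$ is supported in $F[y]$.
By (\ref{EquationExpanding}) and Lemma \ref{LemmaCheeger}, all the terms $\langle a \xi_y, \xi_y \rangle$, $y \in X_m$, are non-negative once $m$ is large.
Hence the limit is non-negative.
\end{proof}

\subsection{Failure of local reflexivity}

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
Let $V \subseteq B^{**}$ be the operator system spanned by $1, z, z u_1, \cdots, z u_k$,
and let $\Phi \colon V \rightarrow B$ be any completely positive map.
Fix $m$, and use Proposition \ref{PropositionGap} with $\mathcal{K} = \ell_2 X_m$ and $w_i = u_i |_{\ell_2 X_m}$.
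Applying $\pi(a) \mapsto z a$ and then $\Phi$ to the first tensor factor, we get
\begin{equation}\label{EquationLifted}
\sum_{i = 1}^k \Phi(z u_i) \otimes w_i \le (k - \epsilon) \, \Phi(z) \otimes 1
\quad \textrm{on } \ell_2 X \otimes \ell_2 X_m.
\end{equation}
Put $\Xi_m = \sharp(X_m)^{-1/2} \sum_{x \in X_m} \delta_x \otimes \delta_x$.
For $a \in B$, we have $\langle (a \otimes 1) \Xi_m, \Xi_m \rangle = \theta_m(a)$ and
\[
\langle (a \otimes w_i) \Xi_m, \Xi_m \rangle
= \frac{1}{\sharp(X_m)} \sum_{x \in X_m} \langle a \delta_x, \delta_{s_i(x)} \rangle
= \theta_m(u_i a).
\]
Testing (\ref{EquationLifted}) on $\Xi_m$ and letting $m \rightarrow \omega$, we obtain
\begin{equation}\label{EquationObstruction}
\sum_{i = 1}^k \theta(u_i \Phi(z u_i)) \le (k - \epsilon) \, \theta(\Phi(z)).
\end{equation}

Suppose that $B$ is locally reflexive, and take a net $\Phi_j \colon V \rightarrow B$ as in Definition \ref{DefinitionLR}.
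Since $\pi$ is normal on $B^{**}$ and $\pi(z) = 1$, we have
$\pi(\Phi_j(z u_i)) \rightarrow \pi(u_i)$ and $\pi(\Phi_j(z)) \rightarrow 1$ ultraweakly.
Hence $\theta(u_i \Phi_j(z u_i)) \rightarrow \theta(u_i^2) = 1$ and $\theta(\Phi_j(z)) \rightarrow 1$.
Now (\ref{EquationObstruction}) gives $k \le k - \epsilon$, a contradiction.
\end{proof}

\section{Remarks related to exactness and property A}

Corollary \ref{CorollaryExact} is deduced in \cite{SakoExpander} from Kirchberg's deep theorem that exact C$^*$-algebras are locally reflexive (see \cite[Chapter 9]{BrownOzawa}).
Proposition \ref{PropositionGap} lets us work with the definition of exactness instead.

\begin{proof}[Proof of Corollary \ref{CorollaryExact}]
Consider the state $\varphi = \lim_{m \rightarrow \omega} \langle \, \cdot \, \Xi_m, \Xi_m \rangle$ on
$B \otimes_{\min} B \subseteq \mathbb{B}(\ell_2 X \otimes \ell_2 X)$.
Since $u_i \otimes u_i$ fixes $\Xi_m$, we have $\varphi(\sum_i u_i \otimes u_i) = k$.
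Let $J$ be the kernel of $\pi$ in $B$.
By the Cauchy--Schwarz inequality, $|\varphi(a \otimes b)| \le \theta(a^* a)^{1/2} \| b \|$, so $\varphi$ vanishes on $J \otimes_{\min} B$.

If $B$ is exact, then $(B \otimes_{\min} B) / (J \otimes_{\min} B) = \pi(B) \otimes_{\min} B$.
Thus $\varphi$ induces a state on this algebra which takes the value $k$ at $\sum_i \pi(u_i) \otimes u_i$.
But this operator is at most $k - \epsilon$, by Proposition \ref{PropositionGap} applied to each summand of
$\mathcal{H} \otimes \ell_2 X = \bigoplus_m \mathcal{H} \otimes \ell_2 X_m$.
This is a contradiction.
\end{proof}

Both proofs apply unchanged when $B$ is replaced with the C$^*$-algebra generated by $u_1, \cdots, u_k$.
Local reflexivity and exactness pass to C$^*$-subalgebras, so they fail for every C$^*$-subalgebra of $\mathbb{B}(\ell_2 X)$ containing these operators.
This covers the convention in which finite metric spaces $X_m$ are placed at finite distances tending to infinity.

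Finally, let $M$ be a metric space with bounded geometry and without property A.
Building on Elek's theorem that uniform local amenability implies property A \cite{Elek},
Fu, Li, and Zhang \cite[Proposition 2.2]{FuLiZhang} show that $M$ contains disjoint finite subsets which form a sequence of weak expander spaces.
The uniform Roe algebra of that sequence is a C$^*$-subalgebra of $C^*_\mathrm{u}(M)$.
Together with this combinatorial input, Theorem \ref{TheoremMain} therefore recovers the result of \cite{SakoApproximation} that $C^*_\mathrm{u}(M)$ is not locally reflexive.

\end{document}
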